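\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\numberwithin{equation}{section}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cL}{{\mathscr L}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\qede}{\hfill$\lrcorner$}

\title{Segre classes of joins, one variable at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aluffi's formula for the tensored Segre class of a
linear join, in the Chow group of the join and over an arbitrary base variety.
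When a single variable is added, a class on the join is determined by its
restriction away from the vertex and its push-forward to the base, and the
formula comes down to a dimension count. We deduce the rationality of the
Segre zeta function for forms of equal degree, together with the
nonnegativity of its numerator.
\end{abstract}

\maketitle

%%%

\section{Introduction}\label{sec:intro}

Homogeneous equations for a subscheme of $\Pbb^n$ also define a cone in every
larger projective space. The Segre classes of these cones depend on the scheme
structure along the vertex, which is often nonreduced. The main result
of~\cite{tensored} is that, for equations of a common degree, one formula
computes all of them, provided that the Segre class is first twisted by a line
bundle. The purpose of this note is to give a simpler proof of that formula.

The ground field $k$ is algebraically closed, of any characteristic. Varieties
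are integral, and may be singular or noncomplete. We suppress pull-backs of
bundles and Chern classes, and write $\frac{\alpha}{1-x}$ for
$\sum_{i\ge 0}x^i\cap\alpha$. If $Z$ is a closed subscheme of a variety $Y$, we
let $s^j(Z,Y)$ be the component of dimension $\dim Y-j$ of the Segre class
$s(Z,Y)\in A_*Z$.

\begin{defin}[{\cite[Definition~1.1]{tensored}}]
For a line bundle $\cL$ on $Z$, the {\em tensored Segre class\/} is
\begin{equation}\label{eq:def}
s(Z,Y)^\cL=\sum_{j\ge 0}\frac{s^j(Z,Y)}{(1+c_1(\cL))^{j+1}}\quad.
\end{equation}
\end{defin}

Fix a variety $V$, a vector bundle $\cE$ on $V$, an integer $d\ge 1$, and a
section $\sigma$ of $\cE\otimes\cO(dH)$ on $V\times\Pbb^n$; here $H$ stands for
the hyperplane class of any projective space. We may view $\sigma$ as a form of
degree $d$ in $x_0,\dots,x_n$ with coefficients in $H^0(V,\cE)$. For every
$N\ge n$ this form cuts out a subscheme
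$\iota_N:Z_N\hookrightarrow V\times\Pbb^N$, and we set
\[
S_N:=s(Z_N,V\times\Pbb^N)^{\cO(-dH)}\in A_*Z_N\quad.
\]
For $N>n$, let $m=N-n-1$, and let $\Pbb^m\subseteq\Pbb^N$ be the subspace
$x_0=\cdots=x_n=0$. The `vertex' $V\times\Pbb^m$ is contained in $Z_N$. The
{\em join\/} $W\vee\Pbb^m\subseteq Z_N$ of a subvariety $W\subseteq Z_n$ is the
closure of its inverse image under the projection
$V\times(\Pbb^N\smallsetminus\Pbb^m)\to V\times\Pbb^n$. This operation induces
a homomorphism $A_*Z_n\to A_*Z_N$, as we will check along the way.

\begin{theorem}[{Aluffi, \cite[Theorems~1.7 and~4.1]{tensored}}]\label{thm:join}
For every $N>n$, the equality
\[
S_N=\frac{d^{n+1}[V\times\Pbb^m]}{1-dH}+S_n\vee\Pbb^m
\]
holds in $A_*Z_N$.
\end{theorem}

The rationality of the `Segre zeta function' of an ideal generated by forms of
degree $d$ is the following consequence.

\begin{theorem}[{Aluffi, \cite[Theorem~4.3]{tensored}}]\label{thm:zeta}
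Let $V$ be a point. There is a polynomial $A(t)\in\Zbb[t]$ of degree $n+1$,
with nonnegative coefficients, such that for all $N\ge n$
\[
\iota_{N*}s(Z_N,\Pbb^N)=\frac{A(H)}{(1+dH)^{n+1}}\cap[\Pbb^N]\quad.
\]
\end{theorem}

The idea of the proof is visible when $V$ is a point and $N=n+1$. The two sides
of Theorem~\ref{thm:join} agree away from the vertex, which is now a single
point, so it is enough to compare their degrees. The degree of $S_{n+1}$ is the
B\'ezout number $d^{n+1}$ minus the top projective degree of the rational map
defined by $\sigma$ on $\Pbb^{n+1}$. This map ignores the last coordinate, so
its top projective degree is $0$. The geometric series in the theorem arises
by repeating this step, with one term for each new variable.

The tools are collected in~\S\ref{sec:tools}. Theorem~\ref{thm:join} is proven
in~\S\ref{sec:join}, and Theorem~\ref{thm:zeta} in~\S\ref{sec:zeta}. Besides
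the formal properties of Chow groups and first Chern classes, we use three
statements from~\cite{Fulton}: Proposition~1.8, Proposition~4.2(b), and
Corollary~4.2.2. No result of~\cite{tensored} is assumed.\smallskip

The proof of Theorem~\ref{thm:join} in~\cite{tensored} blows up the vertex and
computes the total transform of $Z_N$ in charts. It splits the resulting Segre
class in two by the residual intersection formula
(\cite[Proposition~9.2]{Fulton}), and evaluates each summand with the $\otimes$
calculus of~\cite{hypers}. The nonnegativity in Theorem~\ref{thm:zeta} is
obtained there from the Fulton--MacPherson intersection product, its positivity
properties, and a theorem of~\cite{howmany}. All these steps are avoided here.
What we retain is flat pull-back along the projection, and the formal
conversion of Theorem~\ref{thm:join} into a rational function.

Our ingredients have precedents. The class~\eqref{eq:def} is an instance of the
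twisted Segre operators of Kleiman and Thorup~\cite{KT}. Lemma~\ref{lem:blow} is
the relative, tensored form of \cite[Proposition~3.1]{computing}; see also
\cite[Proposition~4.4]{Fulton} and \cite[Lemma~4.1]{zeta}. Comparing classes
away from the vertex is the method used by Aluffi~\cite[\S\S3--4]{zeta} to
prove rationality for forms of unequal degrees, a case we do not consider; that
work was extended by Jorgenson~\cite{Jorgenson} and Cid-Ruiz~\cite{CidRuiz}, and
\cite[\S4.1]{Jorgenson} also treats the addition of a single variable. The join
formulas in these papers require a bound on the number of equations in terms of
the codimension of the vertex, which makes the discrepancy on the vertex vanish
for dimension reasons. Theorem~\ref{thm:join} has no such hypothesis. Finally,
recovering the last coefficient of a class of a cone from a global invariant is
a known device: Feh\'er uses it for motivic Chern classes
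in~\cite[\S3]{Feher}. Our contribution is to observe that this device, applied
over $V$ and one variable at a time, yields the whole of
Theorem~\ref{thm:join}.

%%%

\section{Basic tools}\label{sec:tools}

\subsection{Schemes with a section}

\begin{lemma}\label{lem:detect}
Let $f:X\to V$ be a proper morphism with a section $e$. If $\alpha\in A_*X$
restricts to $0$ on $X\smallsetminus e(V)$ and $f_*\alpha=0$, then $\alpha=0$.
\end{lemma}

\begin{proof}
The section is a closed embedding, so the sequence
$A_*V\overset{e_*}\to A_*X\to A_*(X\smallsetminus e(V))$ is exact
(\cite[Proposition~1.8]{Fulton}). Hence $\alpha=e_*\gamma$ for some $\gamma$,
and $\gamma=f_*e_*\gamma=f_*\alpha=0$.
\end{proof}

\subsection{Flat pull-back}

If $p:U\to Y$ is a flat morphism of varieties and $Z\subseteq Y$ is a closed
subscheme, then $s(p^{-1}(Z),U)=p^*s(Z,Y)$ by
\cite[Proposition~4.2(b)]{Fulton}. Flat pull-back preserves codimension and
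commutes with Chern classes, so \eqref{eq:def} gives
\begin{equation}\label{eq:flat}
s(p^{-1}(Z),U)^{p^*\cL}=p^*\bigl(s(Z,Y)^\cL\bigr)\quad.
\end{equation}

\subsection{The rational map defined by $\sigma$}

Fix $N\ge n$, and let $Y=V\times\Pbb^N$. Let $\pi:B\to Y$ be the blow-up along
$Z_N$, with exceptional divisor~$D$. The usual description of the Segre class
as the push-forward of $D-D^2+D^3-\cdots$ (\cite[Corollary~4.2.2]{Fulton})
gives
\begin{equation}\label{eq:segre}
\iota_{N*}s(Z_N,Y)=[Y]-\pi_*\sum_{j\ge 0}(-D)^j\cap[B]\quad.
\end{equation}
This also holds if $\sigma=0$, in which case $B$ is empty and $s(Y,Y)=[Y]$.
Let $\Pbb(\cE)$ be the bundle of lines in $\cE$, and let
$K=c_1(\cO_{\Pbb(\cE)}(1))$.

\begin{lemma}\label{lem:blow}
The map $Y\smallsetminus Z_N\to\Pbb(\cE)$, $y\mapsto[\sigma(y)]$, extends to a
proper $V$-morphism $\varphi:B\to\Pbb(\cE)$. We have $K=dH-D$ on $B$, and
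\begin{equation}\label{eq:blow}
\iota_{N*}S_N=\frac{[Y]}{1-dH}-\pi_*\frac{[B]}{1-K}\quad.
\end{equation}
\end{lemma}

\begin{proof}
On $B$, the local components of $\sigma$ generate the ideal of $D$. Dividing
them by an equation of $D$ gives a nowhere vanishing section of
$\cE\otimes\cO(dH-D)$, that is, a line subbundle $\cO(D-dH)\subseteq\cE$. This
subbundle defines $\varphi$, and $K=dH-D$. The morphism $\varphi$ is proper
because $B$ and $\Pbb(\cE)$ are proper over $V$. To get~\eqref{eq:blow}, divide
the term of codimension $j$ in~\eqref{eq:segre} by $(1-dH)^{j+1}$, and sum the
geometric series:
\[
\sum_{j\ge 0}\frac{(-D)^j}{(1-dH)^{j+1}}=\frac 1{1-dH+D}=\frac 1{1-K}\quad.
\qedhere
\]
\end{proof}

%%%

\section{The join formula}\label{sec:join}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
We begin with $N=n+1$. Let $o=(0:\dots:0:1)$, let $Y=V\times\Pbb^{n+1}$, and let
$f:Y\to V$ be the projection. The assertion is that
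\begin{equation}\label{eq:step}
S_{n+1}=S_n\vee o+d^{n+1}[V\times o]\quad.
\end{equation}
Since $V\times o$ is a section of $Z_{n+1}\to V$, by Lemma~\ref{lem:detect} it
suffices to check~\eqref{eq:step} away from $V\times o$ and after applying
$f_*$.

Let $U=Y\smallsetminus(V\times o)$, and let $p:U\to V\times\Pbb^n$ be the
projection from $o$. This is a flat morphism with fibers $\Abb^1$. It preserves
$\cO(H)$ and $\sigma$, so $p^{-1}(Z_n)=Z_{n+1}\cap U$ as schemes. For every
cycle $\alpha$ on $Z_n$ we have
\begin{equation}\label{eq:cone}
(\alpha\vee o)|_U=p^*\alpha\quad,\qquad f_*(\alpha\vee o)=0\quad.
\end{equation}
The first equality holds by the definition of the join. The second holds
because, for a subvariety $W$, the join $W\vee o$ has dimension $\dim W+1$ and
has the same image in $V$ as $W$. (By Lemma~\ref{lem:detect},
\eqref{eq:cone} also shows that $\alpha\mapsto\alpha\vee o$ respects rational
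equivalence.)

\smallskip
{\em Away from the vertex.\/} Applying~\eqref{eq:flat} to $U\hookrightarrow Y$
and to $p$ gives $S_{n+1}|_U=p^*S_n$. By~\eqref{eq:cone}, this is also the
restriction of the right-hand side of~\eqref{eq:step}.

\smallskip
{\em On the base.\/} By~\eqref{eq:cone}, the right-hand side of~\eqref{eq:step}
pushes forward to $d^{n+1}[V]$. For the left-hand side, use
Lemma~\ref{lem:blow} and the commutative square
\[
\xymatrix{
B \ar[r]^-\varphi \ar[d]_\pi & \Pbb(\cE) \ar[d]^g \\
Y \ar[r]^-f & V
}
\]
The projection formula gives
\[
f_*S_{n+1}=f_*\frac{[Y]}{1-dH}-g_*\frac{\varphi_*[B]}{1-K}\quad.
\]
The first term is $\sum_{i=0}^{n+1}d^if_*[V\times\Pbb^{n+1-i}]=d^{n+1}[V]$. The
second term vanishes. Indeed, $\sigma$ does not involve $x_{n+1}$, so on the
dense open subset $Y\smallsetminus Z_{n+1}$ of $B$ the map $\varphi$ factors
through $p$. Therefore either $B$ is empty or
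\[
\dim\varphi(B)\le\dim V+n<\dim B\quad,
\]
and in both cases $\varphi_*[B]=0$. This proves~\eqref{eq:step}.

\smallskip
{\em Iteration.\/} The form $\sigma$ is also a form in $x_0,\dots,x_{i-1}$ for
every $i>n$. Hence \eqref{eq:step} gives
\[
S_i=S_{i-1}\vee o_i+d^i[V\times o_i]\quad,\qquad i=n+1,\dots,N\quad,
\]
where $o_i=(0:\dots:0:1)\in\Pbb^i$. Joining successively with
$o_{n+1},\dots,o_N$ is the same as joining with their span $\Pbb^m$. Joining
$V\times o_i$ with $o_{i+1},\dots,o_N$ gives $V\times\Pbb^{N-i}$, where
$\Pbb^{N-i}\subseteq\Pbb^m$ is the span of $o_i,\dots,o_N$. Thus
\[
S_N=S_n\vee\Pbb^m+\sum_{i=n+1}^Nd^i[V\times\Pbb^{N-i}]
=S_n\vee\Pbb^m+\frac{d^{n+1}[V\times\Pbb^m]}{1-dH}\quad.\qedhere
\]
\end{proof}

\begin{example}
Let $V$ be a point, $n=1$, and $\sigma=(x_0^2,x_0x_1)$. Then $Z_1$ is a reduced
point, and $Z_2$ is the line $L=\{x_0=0\}$ with an embedded point at $o$
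(cf.~\cite[Example~1.6]{tensored}). The map $\varphi$ resolves the projection
$\Pbb^2\dashrightarrow\Pbb^1$ from $o$, and \eqref{eq:step} reads
$S_2=[L]+4[o]$. By~\eqref{eq:def}, $s(Z_2,\Pbb^2)=[L]$, whereas
$s(L,\Pbb^2)=[L]-[o]$. The argument finds the contribution of the embedded
point without any local computation at $o$.
\qede\end{example}

%%%

\section{Rationality}\label{sec:zeta}

In this section $V$ is a point, and we define integers $a_i$ by
$\iota_{n*}S_n=\sum_{i=0}^na_i[\Pbb^{n-i}]$.

\begin{proof}[Proof of Theorem~\ref{thm:zeta}]
Joins preserve the degree and the codimension of a subvariety of projective
space. By Theorem~\ref{thm:join}, for all $N\ge n$ we then have
$\iota_{N*}S_N=Q(H)\cap[\Pbb^N]$, with
\[
Q(u)=\sum_{i=0}^na_iu^i+\frac{(du)^{n+1}}{1-du}\quad.
\]
Write $\iota_{N*}s(Z_N,\Pbb^N)=P(H)\cap[\Pbb^N]$. By~\eqref{eq:def},
$Q(u)\equiv\frac 1{1-du}P\bigl(\frac u{1-du}\bigr)$ modulo $u^{N+1}$.
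Substituting $u=t/(1+dt)$, we find that modulo $t^{N+1}$
\[
P(t)\equiv\frac 1{1+dt}\,Q\Bigl(\frac t{1+dt}\Bigr)=\frac{A(t)}{(1+dt)^{n+1}}\quad,
\]
where
\[
A(t)=\sum_{i=0}^na_it^i(1+dt)^{n-i}+d^{n+1}t^{n+1}\quad.
\]
This polynomial has degree $n+1$ and does not depend on $N$.

It remains to see that $a_i\ge 0$. Lemma~\ref{lem:blow}, with $N=n$, gives
\begin{equation}\label{eq:ai}
a_i=d^i-\int_BH^{n-i}K^i\quad.
\end{equation}
If $B$ is empty, we are done. Otherwise $d^i=\int_BH^{n-i}(dH)^i$, and factoring
$dH-K=D$ out of $(dH)^i-K^i$ gives
\[
a_i=\sum_{j=0}^{i-1}\int H^{n-i}(dH)^jK^{i-1-j}\cap[D]\quad.
\]
Each summand is nonnegative, since $D$ is effective and $H$, $K$ are pull-backs
of hyperplane classes under morphisms to projective spaces.
\end{proof}

\begin{remark}
The other two theorems in the introduction of~\cite{tensored} were not needed
above, but they can be read off from our formulas.

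(i) Assume that $k$ has characteristic $0$, and let $B$ be the blow-up of
$\Pbb^n$ along $Z_n$. Pull back $n-i$ general hyperplanes by $\pi$ and $i$
general hyperplanes by $\varphi$. These $n$ divisors have no common point on
$D$, since $\dim D\le n-1$, and by Bertini's theorem they meet transversally on
$B\smallsetminus D=\Pbb^n\smallsetminus Z_n$. By~\eqref{eq:ai}, $d^i-a_i$ is
therefore the number of points outside $Z_n$ common to $n-i$ general
hyperplanes and $i$ general members of the linear system spanned by the
components of $\sigma$. This is \cite[Theorem~1.2]{tensored}.

(ii) Let $Z$ be a union of connected components of the intersection of $c$
effective Cartier divisors of class $X$ in a variety $Y$. Its contribution to
their intersection product is the term of codimension $c$ in
$(1+X)^c\cap s(Z,Y)$ (\cite[Proposition~6.1(a)]{Fulton}), that is,
$\sum_{j=0}^c\binom cjX^{c-j}\cap s^j(Z,Y)$. Since $\binom cj$ is also the
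coefficient of $X^{c-j}$ in $(1-X)^{-j-1}$, this equals the term of codimension
$c$ in $s(Z,Y)^{\cO(-X)}$. This is \cite[Theorem~1.5]{tensored}.
\qede\end{remark}

%%%

\end{document}
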